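\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Completeness away from zero frequency]
{Asymptotic completeness away from zero frequency for mass-subcritical NLS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider $i\partial_tu+\Delta u=|u|^pu$ on $\R^d$, $d\ge3$, with initial data that are only in $L^2$.
For $\frac4{2d-1}<p<\frac4d$ we prove that every radial solution approaches a free wave in $\dot H^\sigma$ for all small $\sigma>0$, and in $L^2$ outside every cone $|x|\le\ve t$.
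Radial solutions of finite energy scatter in $\dot H^1$.
No smallness, weight, randomization or a priori bound is assumed.
Radial symmetry may be replaced by invariance under any closed group of rotations whose nonzero orbits have dimension at least $k\ge1$, provided $p>\frac4{d+k}$.
In these classes, the only possible obstruction to asymptotic completeness in $L^2$ is mass with zero asymptotic velocity.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This paper concerns the long-time behavior of the \emph{defocusing mass-subcritical nonlinear Schr\"odinger equation}
\begin{equation}\label{eq:NLS}
 i\partial_tu+\Delta u=F(u)=|u|^pu,\qquad u(0)=\phi\in L^2(\R^d),
\end{equation}
in the short-range regime $\frac2d<p<\frac4d$.
Every $\phi\in L^2$ gives rise to a global solution.
One says that $u$ \emph{scatters in $L^2$} if $e^{-it\Delta}u(t)$ converges in $L^2$ as $t\to\infty$, and that \eqref{eq:NLS} is \emph{asymptotically complete} in $L^2$ if all solutions do so.
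We discuss positive times only; negative times are obtained by complex conjugation.

Whether asymptotic completeness holds in $L^2$, or in $H^1$, is a long-standing question.
The classical positive result needs a full spatial weight.

\begin{thm}[Tsutsumi and Yajima \cite{TY}]\label{thm:TY}
Let $\frac2d<p<\frac4d$. If $\phi\in\Sigma=\{f\in H^1:|x|f\in L^2\}$, then $u$ scatters in $L^2$.
\end{thm}

Lee \cite{Lee} gave evidence that the weight is hard to remove.
For $p$ above the Strauss exponent he found $\beta\in(0,p)$ such that the map from initial data to scattering states has no extension $L^2\to L^2$ that is H\"older of order $1+\beta$ at the origin.
He also pointed to what is missing from the theory, namely a decay estimate for the nonlinear flow with $L^2$ data.

We prove such an estimate for symmetric data.
It shows that in this setting the whole difficulty sits at the single frequency $\xi=0$.

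\begin{dfn}\label{dfn:G}
Let $G$ be a closed subgroup of $O(d)$ and let $k\ge1$.
We say that $G$ has \emph{orbit dimension at least $k$} if $\dim Gx\ge k$ for every $x\ne0$.
We write $L^2_G$ for the space of $\phi\in L^2(\R^d)$ with $\phi(gx)=\phi(x)$ for all $g\in G$.
\end{dfn}

Radial functions correspond to $G=O(d)$ and $k=d-1$.
For $G=O(d_1)\times O(d_2)$ with $d_1,d_2\ge2$ one has $k=\min(d_1,d_2)-1$.
In even dimensions a single circle suffices: the action $x\mapsto e^{i\vartheta}x$ on $\R^d=\C^{d/2}$ has $k=1$.

\begin{thm}[Main theorem]\label{thm:main}
Let $d\ge3$, let $G$ have orbit dimension at least $k$, and suppose that
\begin{equation}\label{eq:range}
 \frac4{d+k}<p<\frac4d .
\end{equation}
Put $\sigma_0=2-\frac{dp}2$.
For every $\phi\in L^2_G$ there is a unique $u_+\in L^2_G$ with the following properties.
\begin{enumerate}
\item For every $0<\sigma<\sigma_0$,
\begin{equation}\label{eq:conv}
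 \lim_{t\to\infty}\|e^{-it\Delta}u(t)-u_+\|_{\dot H^\sigma}=0,
\end{equation}
and
\begin{equation}\label{eq:smoothing}
 \sup_{t\in\R}\|e^{-it\Delta}u(t)-\phi\|_{\dot H^\sigma}\le C\,\|\phi\|_{L^2}^{1+p\sigma/\sigma_0},
\end{equation}
where $C$ depends only on $d,p,G,\sigma$.
\item For every $\ve>0$,
\[
 \lim_{t\to\infty}\|u(t)-e^{it\Delta}u_+\|_{L^2(|x|\ge\ve t)}=0.
\]
\item If in addition $\phi\in H^s$ with $0<s\le1$, then $u$ is bounded in $H^s$, $u_+\in H^s$, and \eqref{eq:conv} holds with $\sigma=s$.
\end{enumerate}
\end{thm}

Below, $P_{\le N}$ denotes a smooth projection to frequencies $|\xi|\lesssim N$.

\begin{cor}\label{cor:main}
In the setting of Theorem \ref{thm:main}:
\begin{enumerate}
\item The error in scattering is exactly the mass with zero asymptotic velocity:
\begin{align*}
 \lim_{t\to\infty}\|u(t)-e^{it\Delta}u_+\|_{L^2}^2
 &=\lim_{N\to0}\lim_{t\to\infty}\|P_{\le N}u(t)\|_{L^2}^2\\
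 &=\lim_{\ve\to0}\lim_{t\to\infty}\|u(t)\|_{L^2(|x|\le\ve t)}^2 .
\end{align*}
\item Suppose that for some $\ve>0$, however small, one of the quantities
\[
 \|u(t)\|_{\dot H^{-\ve}},\qquad \big\||x|^\ve e^{-it\Delta}u(t)\big\|_{L^2}
\]
stays bounded along a sequence $t_n\to\infty$. Then $u$ scatters in $L^2$.
\item If $\phi\in H^1$, then all of the energy is radiated:
\[
 \int\tfrac12|\nabla\phi|^2+\tfrac1{p+2}|\phi|^{p+2}\,dx=\int\tfrac12|\nabla u_+|^2\,dx .
\]
\item The map $\mathcal S:\phi\mapsto u_+$ is defined on all of $L^2_G$, and for every $0<\beta<p$,
\[
 \|\mathcal S(\phi)-\phi\|_{\dot H^{\sigma_0\beta/p}}\lesssim\|\phi\|_{L^2}^{1+\beta}.
\]
\end{enumerate}
\end{cor}

When $k\ge2$, the range \eqref{eq:range} contains all the powers considered in \cite{Lee}, because the Strauss exponent exceeds $\frac4{d+2}$.
Lee's examples are dilates of a fixed function, which may be taken radial, and their frequencies tend to zero.
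Part (4) of the corollary shows that this feature is unavoidable in $L^2_G$: once the low frequencies are damped, $\mathcal S$ recovers every order of pointwise H\"older regularity below $1+p$.
The exponent in \eqref{eq:smoothing} is the only one compatible with scaling.

For radial data, the lower bound on $p$ is optimal for \eqref{eq:smoothing}, up to the endpoint.

\begin{prop}\label{prop:sharp}
Let $d\ge3$ and $\frac2d<p<\frac4{2d-1}$. For all $\sigma>0$ and $m>0$,
\[
 \sup\big\{\|e^{-it\Delta}u(t)-\phi\|_{\dot H^\sigma}:\ t>0,\ \phi\in C_c^\infty\text{ radial},\ \|\phi\|_{L^2}=m\big\}=\infty .
\]
\end{prop}

Theorem \ref{thm:main} falls short of asymptotic completeness in $L^2$ in two ways.
We do not prove \eqref{eq:conv} at $\sigma=0$, and we do not treat data without symmetry.
The two gaps are related through Galilean boosts, which translate in frequency.
If \eqref{eq:conv} were known for all $\phi\in L^2$, then applying it to $u$ and to a boost of $u$ would give convergence in $L^2$.
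Boosts also show that \eqref{eq:smoothing} is false if no symmetry is imposed.

Let us place the result among earlier ones.
For $p\le\frac2d$, nonzero solutions do not scatter \cite{Strauss,Barab}.
For $p=\frac4d$ and $d\ge3$, scattering in $L^2$ is due to Tao, Visan and Zhang \cite{TVZ} for radial data and to Dodson \cite{Dodson} in general.
Between these exponents, the large-data scattering theorems known to us assume a weight, a randomization, or an a priori bound.
Burq, Georgiev, Tzvetkov and Visciglia \cite{BGTV} upgraded the convergence in Theorem \ref{thm:TY} to $H^1$.
Shen and Wu \cite{SW} lowered the weight to $|x|^s$ for some $s<1$; in three dimensions they take $s>\frac{14}{15}$.
Almost sure scattering is proved in \cite{BT,SW}, and further recent work in weighted spaces includes \cite{BFGV,GSWY}.
Killip, Masaki, Murphy and Visan \cite{KMMV1,KMMV2} derived scattering in scaling-critical spaces from an a priori bound at the critical weight or, for radial data, at the critical negative regularity.
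For symmetric solutions of finite mass, Corollary \ref{cor:main}(2) obtains scattering in $L^2$ from any positive weight or any negative regularity.

Without weights, Visciglia \cite{Vis} proved that $H^1$ solutions decay in $L^r$ for $2<r<\frac{2d}{d-2}$.
Decompositions into a free wave and a non-radiative or weakly localized remainder were obtained, for various equations and under a priori bounds, by Tao \cite{Tao}, Liu and Soffer \cite{LiuS}, and Soffer and Wu \cite{SoW}.
The existence of a weak limit $u_+$ is in the spirit of those works.
The new point of Theorem \ref{thm:main} is strong convergence at every nonzero frequency, for data with no regularity.

We now describe the proof. Let $q=\frac4{2-p}$.
This is the exponent for which multiplication by $|u|^p$ maps $L^q$ to $L^{q'}$ with a norm controlled by the mass alone.
We do not estimate $u$ itself in $L^2_tL^q_x$, since that norm can be infinite even for free waves.
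We estimate the \emph{differences} $u(\cdot+y)-u$, which suffice to control $F(u)$ at all nonzero frequencies.
After rescaling to small mass, there are three steps.
\begin{enumerate}
\item The Morawetz inequality for $P_{\le1}u$ bounds the local energy of $\nabla P_{\le1}u$, up to an error that is small and quadratic in the differences.
\item For symmetric solutions of an inhomogeneous linear equation, local energy controls the $L^2_tL^q_x$ norm. A wave at distance $R$ from the origin is spread along an orbit of volume at least a multiple of $R^k$, and the resulting gain is summable over dyadic $R$ exactly when $p>\frac4{d+k}$.
\item The high frequencies are perturbative in the same norm, because $p<\frac4d$.
\end{enumerate}
Together these give a closed inequality whose constants do not depend on the time interval.

Several of the ingredients are borrowed.
The Morawetz inequality is that of Lin and Strauss \cite{LS}.
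Combining a frequency-localized version of it with improved radial estimates is the strategy of \cite{TVZ}, and bounding high frequencies by low ones over long times is the idea of Dodson's long-time Strichartz estimates \cite{Dodson}.
In those papers the method is applied to minimal counterexamples in a critical problem, whereas here it applies to every solution.
The passage from local energy to Strichartz norms through short time intervals goes back to \cite{ST,BGT}.
For radial free waves, the $L^2_tL^q_x$ estimate in our range $q>\frac{4d-2}{2d-3}$ is known; see \cite{Shao,GW}.
We need an inhomogeneous version for general $G$, and we prove it directly.

Section \ref{sec:notation} fixes notation and records two preliminary estimates.
Section \ref{sec:bounds} establishes the global spacetime bound.
Section \ref{sec:proof} deduces Theorem \ref{thm:main} and Corollary \ref{cor:main}.
Proposition \ref{prop:sharp} is proved in Appendix \ref{app:sharp}.

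\section{Notation and preliminaries}\label{sec:notation}

Until the appendix we assume the hypotheses of Theorem \ref{thm:main}.
Implicit constants may depend on $d,p,G$, and on other parameters where indicated, but never on a time interval.
Since $k\le d-1$, \eqref{eq:range} implies $\frac2d<p<\frac43$. Set
\[
 q=\frac4{2-p},\qquad \theta=1-\frac{dp}4=\frac{\sigma_0}2,\qquad \delta=\frac{(d+k)p}8-\frac12 .
\]
Then $0<\theta<\frac12$, $\delta>0$, $2<q<\frac{2d}{d-2}$, and
\begin{equation}\label{eq:exponents}
 \frac12-\frac1q=\frac p4,\qquad \frac1{q'}=\frac p2+\frac1q .
\end{equation}

We write $\|f\|_r$ for the $L^r(\R^d)$ norm, and $\|u\|_{a,r}$ for the norm in $L^a_tL^r_x(I\times\R^d)$ when the interval $I$ is understood.
We put $B_R=\{|x|\le R\}$ and $\tau_yf=f(\cdot-y)$.

Fix a smooth radial $\varphi$ with $0\le\varphi\le1$, equal to $1$ on $B_1$ and supported in $B_2$.
For $N\in2^{\mathbb Z}$, let $P_{\le N}$ be the Fourier multiplier $\varphi(\xi/N)$, and put $P_{>N}=1-P_{\le N}$ and $P_N=P_{\le N}-P_{\le N/2}$.
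These operators preserve $L^2_G$.

We use the standard $L^2$ theory \cite{Tsu,Caz}.
Equation \eqref{eq:NLS} has a unique solution in $C(\R;L^2)$ that belongs locally in time to all admissible Strichartz spaces.
Its mass $M=\|u(t)\|_2^2$ is conserved, and so is its energy if $\phi\in H^1$.
The pair $(\frac8{dp},q)$ is admissible and $\frac8{dp}>2$, so $u\in L^2_{t,\mathrm{loc}}L^q_x$.
By uniqueness, $u(t)\in L^2_G$ for all $t$ if $\phi\in L^2_G$.

The scaling symmetry is
\begin{equation}\label{eq:scaling}
 u^\lambda(t,x)=\lambda^{-2/p}u(t/\lambda^2,x/\lambda),\qquad
 \|u^\lambda(0)\|_{\dot H^\sigma}=\lambda^{-\sigma_0/p-\sigma}\|\phi\|_{\dot H^\sigma}.
\end{equation}
In particular, a nonzero solution can be rescaled to have any prescribed mass.

The quantity that we will control is
\[
 \Z(f)=\|\nabla P_{\le1}f\|_q+\|P_{>1}f\|_q .
\]
It dominates differences:
\begin{equation}\label{eq:diff}
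 \|\tau_yf-f\|_q\lesssim\la y\ra\Z(f).
\end{equation}

\begin{lem}[Nonlinear estimates]\label{lem:nonlinear}
Let $f\in L^2\cap L^q$, and let $K_N$ be the convolution kernel of $P_N$. Then
\begin{equation}\label{eq:PNF}
 \|P_NF(f)\|_{q'}\lesssim\|f\|_2^p\int|K_N(y)|\,\|\tau_yf-f\|_q\,dy\lesssim(1+N^{-1})\|f\|_2^p\,\Z(f)
\end{equation}
and
\begin{equation}\label{eq:lowF}
 \|\nabla P_{\le1}F(f)\|_{q'}+\|P_{\le1}F(f)-F(P_{\le1}f)\|_{q'}\lesssim\|f\|_2^p\,\Z(f).
\end{equation}
\end{lem}

\begin{proof}
H\"older's inequality and \eqref{eq:exponents} give
\begin{equation}\label{eq:Lip}
 \|F(f)-F(g)\|_{q'}\lesssim(\|f\|_2^p+\|g\|_2^p)\|f-g\|_q .
\end{equation}
Each of $P_Nh$, $\nabla P_{\le1}h$ and $P_{>1}h$ can be written as $\int K(y)(\tau_yh-h)\,dy$ with a Schwartz function $K$.
Take $h=F(f)$ and use \eqref{eq:Lip} and \eqref{eq:diff}.
This proves \eqref{eq:PNF}, and it bounds $\nabla P_{\le1}F(f)$ and $P_{>1}F(f)$ by the right side of \eqref{eq:lowF}.
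Finally,
\[
 P_{\le1}F(f)-F(P_{\le1}f)=-P_{>1}F(f)+\big(F(f)-F(P_{\le1}f)\big),
\]
and \eqref{eq:Lip} applies to the last difference.
\end{proof}

For an interval $I$, define the local energy norms
\begin{align*}
 \|z\|_{LE}&=\sup_{R\ge1}R^{-1/2}\|z\|_{L^2(I\times B_R)},\\
 \|w\|_X&=\|\nabla w\|_{LE}+\sup_{R\ge1}R^{-3/2}\|w\|_{L^2(I\times B_R)} .
\end{align*}
Since $\|\tau_yz\|_{LE}\lesssim\la y\ra^{1/2}\|z\|_{LE}$, convolution with a Schwartz function is bounded on $LE$.

The next lemma needs no symmetry. It is the only place where we use $d\ge3$ and the defocusing sign.

\begin{lem}[Morawetz inequality]\label{lem:Morawetz}
Let $I$ be compact and $\kappa\in\{0,1\}$.
Suppose that $w\in C(I;L^2)$ has spatial Fourier support in $B_2$ and solves
\[
 i\partial_tw+\Delta w=\kappa F(w)+E,\qquad E\in L^2_tL^{q'}_x .
\]
Then
\[
 \|w\|_X^2\lesssim\|w\|_{\infty,2}^2+\|E\|_{2,q'}\|\nabla w\|_{2,q}+\|E\|_{2,q'}^2 .
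\]
\end{lem}

\begin{proof}
For $R\ge1$ let $a(x)=(R^2+|x|^2)^{1/2}$.
Then $|\nabla a|\le1$, $0<\Delta a\le d\la x\ra^{-1}$, $D^2a\ge R^2a^{-3}\,\mathrm{Id}$, and
\[
 -\Delta^2a=\frac{(d-1)(d-3)}{a^3}+\frac{6(d-3)R^2}{a^5}+\frac{15R^4}{a^7}\ge\frac{15R^4}{a^7}.
\]
Put $\mathcal M(t)=2\Im\int\bar w\,\nabla a\cdot\nabla w\,dx$, so that $|\mathcal M(t)|\le4\|w(t)\|_2^2$.
Because of the frequency support, $w$ and $\partial_tw$ lie in $L^2_tH^n_x$ for every $n$.
Integration by parts therefore gives
\begin{align*}
 \mathcal M'(t)={}&\int4\,D^2a(\nabla w,\nabla\bar w)-(\Delta^2a)|w|^2+\frac{2p\kappa}{p+2}(\Delta a)|w|^{p+2}\,dx\\
 &+2\Re\int\bar E\,\big(2\nabla a\cdot\nabla w+(\Delta a)w\big)\,dx .
\end{align*}
The three terms on the first line are nonnegative.
On $B_R$, the first two dominate a multiple of $R^{-1}|\nabla w|^2+R^{-3}|w|^2$.
Integrating over $I$ and taking the supremum in $R$, we obtain
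\begin{equation}\label{eq:Mor1}
 \|w\|_X^2\lesssim\|w\|_{\infty,2}^2+\|E\|_{2,q'}\big(\|\nabla w\|_{2,q}+\|\la x\ra^{-1}w\|_{2,q}\big).
\end{equation}

By Sobolev embedding and scaling,
\[
 \|w\|_{L^q(B_R)}\lesssim R^{-dp/4}\big(\|w\|_{L^2(B_R)}+R\|\nabla w\|_{L^2(B_R)}\big).
\]
Since $dp>2$, a sum over dyadic $R\ge1$ yields
\[
 \|\la x\ra^{-1}w\|_{2,q}\lesssim\sum_RR^{\frac12-\frac{dp}4}\|w\|_X\lesssim\|w\|_X .
\]
As $I$ is compact, $\|w\|_X$ is finite, and this contribution to \eqref{eq:Mor1} can be absorbed by Young's inequality.
\end{proof}

\section{A global spacetime bound}\label{sec:bounds}

The goal of this section is the following estimate.

\begin{prop}[Global bound on differences]\label{prop:global}
There is $m_0=m_0(d,p,G)>0$ such that, if $\phi\in L^2_G$ and $M=\|\phi\|_2^2\le m_0$, then
\[
 \int_\R\Z(u(t))^2\,dt\lesssim M .
\]
\end{prop}

In view of \eqref{eq:scaling}, the smallness of $M$ is a normalization rather than a restriction.

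We will apply linear estimates both to invariant functions and to their gradients.
Call $h$ \emph{equivariant} if $h(gx)=\pi(g)h(x)$ for all $g\in G$, where $\pi$ is either the trivial representation on $\C$ or the standard representation on $\C^d$.
The gradient of an invariant function is equivariant.
The operator
\[
 \mathbb Ah(x)=\int_G\pi(g)^{-1}h(gx)\,dg,
\]
defined with normalized Haar measure, projects onto equivariant functions and is a contraction on every $L^r$.

\begin{lem}[Dispersion far from the origin]\label{lem:dispersive}
There are finitely many pairs $\chi_j,\tilde\chi_j\in C_c^\infty(B_3)$, with values in $[0,1]$, such that $\sum_j\chi_j=1$ on $\{1\le|x|\le2\}$, $\tilde\chi_j=1$ on the support of $\chi_j$, and the following holds.
If $R>0$, $\chi=\chi_j(\cdot/R)$ and $\tilde\chi=\tilde\chi_j(\cdot/R)$, then for every equivariant $h$ and every $t\ne0$,
\begin{equation}\label{eq:dispersive}
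 \|\tilde\chi\,e^{it\Delta}(\chi h)\|_q\lesssim R^{-kp/2}\,|t|^{-(d-k)p/4}\,\|h\|_{q'} .
\end{equation}
\end{lem}

\begin{proof}
Fix $x_0$ with $1\le|x_0|\le2$.
Since $\dim Gx_0\ge k$, there are antisymmetric matrices $A_1,\dots,A_k$ in the Lie algebra of $G$ such that the vectors $A_ix_0$ are orthonormal.
For $s\in\R^k$ set
\[
 g_s=\exp\Big(\sum_is_iA_i\Big),\qquad \Phi_{x,y}(s)=-x\cdot g_sy .
\]
The Hessian of $\Phi_{x_0,x_0}$ at $s=0$ is the matrix $(A_ix_0\cdot A_lx_0)_{i,l}=\mathrm{Id}$.
Hence there is $c\in(0,\frac14)$ such that $D^2\Phi_{x,y}(s)\ge\frac12\mathrm{Id}$ whenever $|s|\le c$ and $|x-x_0|,|y-x_0|\le2c$.
Choose $b\in C_c^\infty(\{|s|<c\})$ with $\int b=1$, with support so small that $|g_sy-y|\le c$ for $s\in\operatorname{supp}b$ and $|y|\le3$.

Cover $\{1\le|x|\le2\}$ by finitely many of the balls $\{|x-x_0|<c/2\}$.
Let $\chi_j$ be a subordinate partition of unity, and let $\tilde\chi_j$ be supported in the concentric ball of twice the radius.

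Let $h\in L^1$ be equivariant. In the formula
\[
 e^{it\Delta}(\chi h)(x)=(4\pi it)^{-d/2}\int e^{i|x-y|^2/4t}\chi(y)h(y)\,dy,
\]
substitute $y\mapsto g_sy$ and then average over $s$ with the weight $b$. Since $|g_sy|=|y|$, we get
\[
 |e^{it\Delta}(\chi h)(x)|\lesssim|t|^{-d/2}\int|\mathcal K(x,y)|\,|h(y)|\,dy,
\]
where
\[
 \mathcal K(x,y)=\int_{\R^k}e^{i\frac{R^2}{2t}\Phi_{x/R,y/R}(s)}\,\chi_j(g_sy/R)\,\pi(g_s)\,b(s)\,ds .
\]
Suppose that $x\in\operatorname{supp}\tilde\chi$.
If the integrand is not identically zero, then $x/R$ and $y/R$ both lie within $2c$ of $x_0$.
The phase is then uniformly convex on $\{|s|\le c\}$, and all derivatives of the phase and of the amplitude are uniformly bounded.
Stationary phase gives $|\mathcal K(x,y)|\lesssim(|t|/R^2)^{k/2}$; this bound is trivial when $|t|\ge R^2$.

Thus the operator $h\mapsto\tilde\chi e^{it\Delta}(\chi\,\mathbb Ah)$ maps $L^1$ to $L^\infty$ with norm $O(R^{-k}|t|^{-(d-k)/2})$.
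It is also a contraction on $L^2$.
Since $\frac1{q'}-\frac1q=\frac p2$, interpolation gives \eqref{eq:dispersive}.
\end{proof}

The next lemma is step (2) of the outline.
It makes no assumption that the frequencies are bounded away from zero.

\begin{lem}[From local energy to $L^2_tL^q_x$]\label{lem:LEtoS}
Let $I$ be compact. Suppose that $z\in C(I;L^2)$ is equivariant, has spatial Fourier support in $B_2$, and solves $i\partial_tz+\Delta z=H$ with $H\in L^2_tL^{q'}_x$. Then
\[
 \|z\|_{2,q}\lesssim\|z\|_{\infty,2}+\|z\|_{LE}+\|H\|_{2,q'} .
\]
\end{lem}

\begin{proof}
We can write $z=K*z$ with a Schwartz function $K$.
Therefore $\|\nabla z\|_{LE}\lesssim\|z\|_{LE}$, and
\begin{equation}\label{eq:ball}
 \|z\|_{L^2_tL^q_x(I\times B_1)}\lesssim\sum_{R\ge1\text{ dyadic}}R^{-1}\|z\|_{L^2(I\times B_R)}\lesssim\|z\|_{LE}.
\end{equation}

Now fix a dyadic $R\ge1$, put $\Omega_R=\{R\le|x|\le2R\}$, and let $J\subset I$ be an interval with $|J|\le R$.
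Let $\chi,\tilde\chi$ be as in Lemma \ref{lem:dispersive}.
Since $(d-k)p<4$,
\[
 R^{-kp/2}\int_{|t|\le R}|t|^{-(d-k)p/4}\,dt\lesssim R^{1-(d+k)p/4}=R^{-2\delta}.
\]
By \eqref{eq:dispersive} and Young's inequality, every equivariant $h\in L^2(J;L^{q'})$ satisfies
\begin{equation}\label{eq:TT}
 \bigg\|\int_J\big\|\tilde\chi\,e^{i(s-t)\Delta}(\chi h(t))\big\|_q\,dt\bigg\|_{L^2_s(J)}\lesssim R^{-2\delta}\|h\|_{L^2(J;L^{q'})} .
\end{equation}
Expanding the square of the $L^2$ norm and using \eqref{eq:TT}, we find that for every subinterval $J'\subset J$,
\begin{equation}\label{eq:Tstar}
 \bigg\|\int_{J'}e^{-it\Delta}(\chi h(t))\,dt\bigg\|_2\lesssim R^{-\delta}\|h\|_{L^2(J;L^{q'})} .
\end{equation}

We apply these bounds to the equivariant function
\[
 h(t)=\|z(t)\|_{L^q(\Omega_R)}^{2-q}\,\mathbf 1_{\Omega_R}|z(t)|^{q-2}z(t),
\]
taken to be zero when the norm vanishes.
It satisfies $\|h(t)\|_{q'}=\|z(t)\|_{L^q(\Omega_R)}$ and
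\[
 \|z(t)\|_{L^q(\Omega_R)}^2=\sum_j\big\la\tilde\chi_j(\cdot/R)z(t),\,\chi_j(\cdot/R)h(t)\big\ra .
\]
For any $t_0\in J$, Duhamel's formula reads
\[
 \tilde\chi z(t)=e^{i(t-t_0)\Delta}\tilde\chi z(t_0)-i\int_{t_0}^te^{i(t-s)\Delta}\big([\Delta,\tilde\chi]z+\tilde\chi H\big)(s)\,ds .
\]
Pair this with $\chi h(t)$ and integrate over $J$.
We use \eqref{eq:Tstar} for the initial value and the commutator, and \eqref{eq:TT} for $\tilde\chi H$.
Note that
\[
 \|[\Delta,\tilde\chi]z\|_{L^1(J;L^2)}\lesssim R^{-1/2}\big\||z|+|\nabla z|\big\|_{L^2(J\times B_{3R})}.
\]
Summing in $j$ and dividing by the norm of $h$, we arrive at
\begin{equation}\label{eq:window}
\begin{aligned}
 \|z\|_{L^2(J;L^q(\Omega_R))}\lesssim{}&R^{-\delta}\Big(\|z(t_0)\|_{L^2(B_{3R})}+R^{-1/2}\big\||z|+|\nabla z|\big\|_{L^2(J\times B_{3R})}\Big)\\
 &+R^{-2\delta}\|H\|_{L^2(J;L^{q'})} .
\end{aligned}
\end{equation}

If $|I|\le R$, take $J=I$ and bound the term at $t_0$ by $\|z\|_{\infty,2}$.
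Otherwise, partition $I$ into intervals $J$ with $R/2\le|J|\le R$, and in each of them choose $t_0$ so that
\[
 \|z(t_0)\|_{L^2(B_{3R})}^2\le2R^{-1}\|z\|_{L^2(J\times B_{3R})}^2 .
\]
Then square \eqref{eq:window} and sum over $J$. In both cases,
\[
 \|z\|_{L^2(I;L^q(\Omega_R))}\lesssim R^{-\delta}\big(\|z\|_{\infty,2}+\|z\|_{LE}+\|H\|_{2,q'}\big).
\]
Since $\delta>0$, we may sum over dyadic $R\ge1$. Adding \eqref{eq:ball} completes the proof.
\end{proof}

\begin{lem}[Inhomogeneous estimate at one frequency]\label{lem:Strichartz}
Let $I$ be compact and $t_0\in I$.
Suppose that $z\in C(I;L^2_G)$ has spatial Fourier support in $\{N/2\le|\xi|\le2N\}$ and solves $i\partial_tz+\Delta z=H$. Then
\[
 \|z\|_{\infty,2}+N^\theta\|z\|_{2,q}\lesssim\|z(t_0)\|_2+N^{-\theta}\|H\|_{2,q'} .
\]
\end{lem}

\begin{proof}
The inequality is invariant under parabolic rescaling, so we may take $N=1$.
Write $S=\|z\|_{2,q}$, which is finite by Bernstein's inequality, and $h=\|H\|_{2,q'}$.
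The mass identity gives
\[
 \|z\|_{\infty,2}^2\le\|z(t_0)\|_2^2+2hS .
\]
By the frequency support, $\|\nabla z\|_{2,q}\lesssim S$, and $z$ is a sum of convolutions of the $\partial_jz$ with Schwartz functions.
Lemma \ref{lem:Morawetz} with $\kappa=0$ therefore gives
\[
 \|z\|_{LE}^2\lesssim\|\nabla z\|_{LE}^2\lesssim\|z(t_0)\|_2^2+hS+h^2 .
\]
Lemma \ref{lem:LEtoS} now yields $S^2\lesssim\|z(t_0)\|_2^2+hS+h^2$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:global}]
Assume $M\le1$. Let $I$ be a compact interval containing $0$, and put $Z=\|\Z(u)\|_{L^2(I)}$.
This is finite because $u\in L^2_{t,\mathrm{loc}}L^q_x$.

For $N\ge2$, Lemma \ref{lem:Strichartz} and \eqref{eq:PNF} give
\begin{equation}\label{eq:highN}
 \|P_Nu\|_{2,q}\lesssim N^{-\theta}M^{1/2}+N^{-2\theta}M^{p/2}Z .
\end{equation}
Since $\theta>0$, summation gives
\begin{equation}\label{eq:high}
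 \|P_{>1}u\|_{2,q}\lesssim M^{1/2}+M^{p/2}Z .
\end{equation}

Next let $w=P_{\le1}u$. It solves $i\partial_tw+\Delta w=F(w)+E$ with $E=P_{\le1}F(u)-F(w)$.
By \eqref{eq:lowF}, $\|E\|_{2,q'}\lesssim M^{p/2}Z$.
Lemma \ref{lem:Morawetz} with $\kappa=1$ gives
\[
 \|\nabla w\|_{LE}^2\lesssim M+M^{p/2}Z^2 .
\]
The function $\nabla w$ is equivariant and solves the linear equation with source $\nabla P_{\le1}F(u)$.
By Lemma \ref{lem:LEtoS} and \eqref{eq:lowF},
\begin{equation}\label{eq:low}
 \|\nabla w\|_{2,q}\lesssim M^{1/2}+\|\nabla w\|_{LE}+M^{p/2}Z\lesssim M^{1/2}+M^{p/4}Z .
\end{equation}

Adding \eqref{eq:high} and \eqref{eq:low}, we obtain $Z\le CM^{1/2}+CM^{p/4}Z$, with $C$ independent of $I$.
If $Cm_0^{p/4}\le\frac12$, then $Z\le2CM^{1/2}$.
It remains to let $I$ increase to $\R$.
\end{proof}

\section{Proof of Theorem \ref{thm:main} and Corollary \ref{cor:main}}\label{sec:proof}

We may assume that $\phi\ne0$.
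Apart from the form of the bound \eqref{eq:smoothing}, to which we return below, the assertions of Theorem \ref{thm:main} are unaffected by \eqref{eq:scaling}.
So we normalize $M=m_0$.
Write $v(t)=e^{-it\Delta}u(t)$.
Spacetime norms are now taken over $\R\times\R^d$ unless indicated.

\subsection*{Convergence at each frequency}
For $t_1<t_2$, apply Lemma \ref{lem:Strichartz} to $P_N\big(u(t)-e^{i(t-t_1)\Delta}u(t_1)\big)$, which vanishes at $t_1$. This gives
\begin{equation}\label{eq:Cauchy}
 \|P_N(v(t_2)-v(t_1))\|_2\lesssim N^{-\theta}\|P_NF(u)\|_{L^2([t_1,t_2];L^{q'})} .
\end{equation}
By \eqref{eq:PNF} and Proposition \ref{prop:global}, $\|P_NF(u)\|_{2,q'}$ is finite for every dyadic $N>0$, including small $N$.
Hence $P_Nv(t)$ converges in $L^2$ as $t\to\infty$, for every $N$.
Since $v$ is bounded in $L^2_G$, it converges weakly to some $u_+\in L^2_G$, and
\begin{equation}\label{eq:eachN}
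 \lim_{t\to\infty}\|P_N(v(t)-u_+)\|_2=0\qquad\text{for every }N\in2^{\mathbb Z}.
\end{equation}
This property, which also follows from \eqref{eq:conv}, determines $u_+$ uniquely.

\subsection*{Parts (1) and (3)}
Let $\phi\in H^s$ with $0\le s\le1$. In this step the constants may depend on $s$, on $\|\phi\|_{H^s}$, and on the exponent $b$ below.
We claim that for every $b\in(0,1)$ with $b\le s+\theta$,
\begin{equation}\label{eq:b}
 \|P_Nu\|_{2,q}+\|P_NF(u)\|_{2,q'}\lesssim N^{-b},\qquad N\ge2 .
\end{equation}
Suppose that the bound on $P_Nu$ is known for some $b\in(0,1)$. Then
\[
 \|\tau_yu-u\|_{2,q}\lesssim|y|\,\|\nabla P_{\le1}u\|_{2,q}+\sum_{N\ge2}\min(1,N|y|)N^{-b}\lesssim|y|+|y|^b .
\]
The first inequality in \eqref{eq:PNF} gives the bound on $P_NF(u)$ with the same $b$.
Lemma \ref{lem:Strichartz} then improves the bound on $P_Nu$ to
\[
 \|P_Nu\|_{2,q}\lesssim N^{-s-\theta}+N^{-b-2\theta}.
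\]
By \eqref{eq:highN} we may start from $b=\theta$, and finitely many repetitions prove the claim.

From \eqref{eq:Cauchy} and \eqref{eq:b},
\[
 \sup_{t\in\R}\|P_N(v(t)-\phi)\|_2\lesssim N^{-\theta-b},\qquad N\ge2 .
\]
For $N\le1$, the left side is at most $2M^{1/2}$. Consequently
\begin{equation}\label{eq:envelope}
 \sum_{N\in2^{\mathbb Z}}N^{2\sigma}\sup_{t\in\R}\|P_N(v(t)-\phi)\|_2^2\lesssim_\sigma1
 \quad\text{if }0<\sigma<\min(s+2\theta,\,1+\theta).
\end{equation}
Thus $v(t)-\phi$ is bounded in $\dot H^\sigma$ for these $\sigma$.
By \eqref{eq:eachN}, \eqref{eq:envelope} and dominated convergence, $\|v(t)-u_+\|_{\dot H^\sigma}\to0$.

For $s>0$, the value $\sigma=s$ is allowed in \eqref{eq:envelope}. This proves part (3).
For $s=0$, the range is $0<\sigma<2\theta=\sigma_0$.
This proves \eqref{eq:conv}, as well as \eqref{eq:smoothing} for solutions of mass $m_0$.
For a general solution, choose $\lambda$ with $\lambda^{\sigma_0/p}=m_0^{-1/2}\|\phi\|_2$, so that $u^\lambda$ has mass $m_0$.
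Undoing the scaling multiplies $\dot H^\sigma$ norms by
\[
 \lambda^{\sigma_0/p+\sigma}\sim\|\phi\|_2^{1+p\sigma/\sigma_0}.
\]
This gives \eqref{eq:smoothing} and completes part (1).

\subsection*{Part (2)}
We show that the low frequencies cannot travel far.
Fix $\ve>0$ and a dyadic $N$.
Let $\psi$ be smooth, with $0\le\psi\le1$, $\psi=0$ on $B_{1/2}$, and $\psi=1$ outside $B_1$.
For $T>0$ put $\psi_T=\psi(\cdot/\ve T)$ and $Q=P_{\le N}\psi_TP_{\le N}$.
The kernel $Q(x,y)$ is real and symmetric.
It satisfies $|Q(x,y)|\le K(x-y)$, where $K$ is rapidly decreasing and depends on $N$ but not on $T$.

With $w=P_{\le N}u$, the equation and a symmetrization in $x$ and $y$ give
\begin{align*}
 \frac d{dt}\int\psi_T|w|^2\,dx={}&2\Im\int\bar w\,\nabla\psi_T\cdot\nabla w\,dx\\
 &+\iint Q(x,y)\big(|u(x)|^p-|u(y)|^p\big)\Im\big(u(x)\bar u(y)\big)\,dx\,dy .
\end{align*}
The first term is $O(NM/\ve T)$.
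For the second, observe that if $a,b\in\C$ and $|a|\ge|b|$, then
\[
 |a|^p-|b|^p\lesssim|a|^{p-1}|a-b|,\qquad|\Im(a\bar b)|\le|a|\,|a-b| .
\]
Since $\frac p2+\frac2q=1$, H\"older's inequality and \eqref{eq:diff} bound the second term by
\[
 CM^{p/2}\int K(y)\|\tau_yu-u\|_q^2\,dy\le C_N\,\Z(u(t))^2 .
\]
Integrating from $T_0$ to $T$, we get
\[
 \|w(T)\|_{L^2(|x|\ge\ve T)}^2\le\int\psi_T|w(T_0)|^2\,dx+\frac{CNM}\ve+C_N\int_{T_0}^\infty\Z(u(t))^2\,dt .
\]
Let $T\to\infty$ and then $T_0\to\infty$. By Proposition \ref{prop:global},
\begin{equation}\label{eq:slow}
 \limsup_{t\to\infty}\|P_{\le N}u(t)\|_{L^2(|x|\ge\ve t)}^2\lesssim NM/\ve .
\end{equation}

Now set $r(t)=u(t)-e^{it\Delta}u_+$, and write
\[
 r=P_{>N}r+P_{\le N}u-e^{it\Delta}P_{\le N}u_+ .
\]
By \eqref{eq:conv}, $\|P_{>N}r(t)\|_2\to0$. Hence
\[
 \limsup_{t\to\infty}\|r(t)\|_{L^2(|x|\ge\ve t)}\lesssim(NM/\ve)^{1/2}+\|P_{\le N}u_+\|_2 .
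\]
Letting $N\to0$ proves part (2), and with it Theorem \ref{thm:main}. \qed

\begin{proof}[Proof of Corollary \ref{cor:main}]
Put $D=\|\phi\|_2^2-\|u_+\|_2^2$.
Weak convergence of $v(t)$ and conservation of mass give $\|r(t)\|_2^2\to D$.
Since $P_{>N}r(t)\to0$ in $L^2$ and $v(t)-u_+\rightharpoonup0$,
\begin{equation}\label{eq:defect}
 \lim_{t\to\infty}\|P_{\le N}u(t)\|_2^2=D+\|P_{\le N}u_+\|_2^2 .
\end{equation}
Part (2) of Theorem \ref{thm:main} and the standard asymptotics of the free flow give
\[
 \lim_{t\to\infty}\|u(t)\|_{L^2(|x|\le\ve t)}^2=\|\phi\|_2^2-\int_{|\xi|\ge\ve/2}|\hat u_+(\xi)|^2\,d\xi,
\]
where the Fourier transform is normalized to be unitary.
Both right sides tend to $D$, as $N\to0$ and as $\ve\to0$ respectively. This proves (1).

For (2), conservation of mass lets us decrease $\ve$, so we may assume $\ve<\frac d2$.
Hardy's inequality on the Fourier side then gives
\[
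 \|P_{\le N}u(t)\|_2\lesssim N^\ve\|u(t)\|_{\dot H^{-\ve}}\lesssim N^\ve\big\||x|^\ve v(t)\big\|_2 .
\]
Taking $t=t_n$ in \eqref{eq:defect}, we get $D\lesssim N^{2\ve}$ for all $N$. So $D=0$.

For (3), $r(t)$ is bounded in $L^2$ and tends to zero in $\dot H^1$, hence also in $L^{p+2}$.
By the dispersive estimate and density, $e^{it\Delta}u_+\to0$ in $L^{p+2}$.
It remains to let $t\to\infty$ in the conservation of energy.

Finally, (4) follows from \eqref{eq:conv} and \eqref{eq:smoothing} with $\sigma=\sigma_0\beta/p$.
\end{proof}

\appendix

\section{Proof of Proposition \ref{prop:sharp}}\label{app:sharp}

Assume $\frac2d<p<\frac4{2d-1}$, so that in particular $p<1$.
We exhibit a thin spherical shell that moves at an arbitrarily high speed and still acquires a nonlinear phase of size one.

Let $\eta$ be a positive multiple of $e^{-1/(1-y^2)}\mathbf 1_{|y|<1}$, normalized by
\[
 |S^{d-1}|\int\eta^2\,dy=m^2 .
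\]
Both $\eta$ and $\eta^p$ are smooth.
Fix a dyadic $N\ge1$. We will let $T\to\infty$, and until the last line the implicit constants may depend on $N$ and $m$.
Put $R=NT$, and define $\ell>0$ by the condition $\Theta(T)=1$, where
\[
 \Theta(t)=\ell^{-p/2}\int_0^t(R+2Ns)^{-(d-1)p/2}\,ds .
\]
Then $\ell\sim T^{2/p-(d-1)}$.
Our assumption on $p$ says precisely that this exponent lies strictly between $\frac12$ and $1$. Hence
\begin{equation}\label{eq:params}
 T/\ell^2\to0,\qquad\ell/R\to0 .
\end{equation}

With $\rho=|x|$ and $y=(\rho-R-2Nt)/\ell$, define for $0\le t\le T$
\[
 U_0(t,x)=\rho^{-(d-1)/2}\ell^{-1/2}\eta(y)\,e^{i(N\rho-N^2t)},\qquad
 U(t,x)=U_0(t,x)\,e^{-i\Theta(t)\eta(y)^p}.
\]
Let $\phi=U_0(0)=U(0)$. For large $T$ this is a radial function in $C_c^\infty$ with $\|\phi\|_2=m$.

For radial functions,
\[
 \rho^{(d-1)/2}\Delta\,\rho^{-(d-1)/2}=\partial_\rho^2-\frac{(d-1)(d-3)}{4\rho^2}.
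\]
Moreover, $\Theta'(t)\sim1/T$ on $[0,T]$, and on the support of $U$ we have
\[
 |U|^p=\Theta'(t)\,\eta(y)^p\,\big(1+O(\ell/R)\big).
\]
It follows that the residual $e=i\partial_tU+\Delta U-F(U)$ satisfies
\[
 \|e\|_{L^1([0,T];L^2)}\lesssim\frac T{\ell^2}+\frac T{R^2}+\frac\ell R\longrightarrow0,
\]
by \eqref{eq:params}.
The same bound holds for $i\partial_tU_0+\Delta U_0$, so $\|e^{iT\Delta}\phi-U_0(T)\|_2\to0$.

Since $p\le1$, we have the pointwise inequality
\begin{align*}
 \big|\Im\big[(F(u)-F(U))\overline{(u-U)}\big]\big|
 &=\big||u|^p-|U|^p\big|\,\big|\Im\big[U\overline{(u-U)}\big]\big|\\
 &\le|U|^p|u-U|^2 .
\end{align*}
As $\|U(t)\|_\infty^p\lesssim1/T$, the $L^2$ energy identity and Gronwall's inequality give $\|u(T)-U(T)\|_2\to0$. Therefore
\[
 \big\|u(T)-e^{iT\Delta}\phi-f_T\big\|_2\to0,\qquad f_T=U_0(T)\big(e^{-i\eta(y)^p}-1\big).
\]

The norm $\|f_T\|_2$ is a positive constant $c_0$ that does not depend on $N$ or $T$.
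A direct computation gives $\|(\Delta+N^2)f_T\|_2\lesssim\ell^{-1}\to0$, and so $\|P_{\le N/4}f_T\|_2\to0$.
For large $T$ we conclude that
\[
 \|e^{-iT\Delta}u(T)-\phi\|_{\dot H^\sigma}
 \ge(N/4)^\sigma\big\|P_{>N/4}\big(u(T)-e^{iT\Delta}\phi\big)\big\|_2
 \ge\frac{c_0}2\,(N/4)^\sigma .
\]
Since $N$ is arbitrary, the proposition follows. \qed

\end{document}
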